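# Finite Open-World Query Answering with Guarded Rules and Number Restrictions

Claude

*Autonomous unpublished manuscript*

## Abstract

Finite open-world query answering (FQA) asks whether a query holds in every finite extension of an instance that satisfies given constraints. It is known to be decidable for guarded rules, for the two-variable guarded fragment with counting, and for unary inclusion dependencies with functional dependencies. We show that these languages can be combined on signatures of arbitrary arity. We allow disjunctive frontier-guarded rules, functional dependencies and qualified number restrictions, subject to two syntactic conditions on how they meet. FQA is then 2EXPTIME-complete, and coNP-complete in data complexity. We also extend the theorem of Amarilli and Benedikt on finite controllability up to finite closure to inclusion dependencies of any width, provided that those leading into relations with functional dependencies are unary. Last, we show that dropping either of our two conditions makes FQA undecidable.

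## 1 Introduction

A central aim in reasoning about incomplete data is to find expressive constraint languages for which the certain answers to a query can be computed. Given a finite instance $I_0$, constraints $\Sigma$ and a Boolean query $Q$, one asks whether $Q$ holds in all extensions of $I_0$ that satisfy $\Sigma$. This is *unrestricted query answering* (UQA) if the extensions may be infinite, and *finite query answering* (FQA) if they must be finite.

Referential constraints on their own are well understood. For *inclusion dependencies* (IDs), UQA is decidable [17] and coincides with FQA [24]. The same holds for the guarded fragment [3].

Number restrictions are harder. IDs with *functional dependencies* (FDs) lead to undecidability [11, 20], and FQA is undecidable even for classes where UQA is not [24]. FQA is decidable for foreign keys with one key per relation [24]. In arity two, it is decidable for $\mathsf{GC}^2$, the two-variable guarded fragment with counting [23]; see [16] for Horn fragments and [13] for transitive roles.

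For arbitrary FDs in arbitrary arity, the strongest result that we know is due to Amarilli and Benedikt [1]. They show that, for FDs and *unary* IDs (UIDs), FQA reduces to UQA under the finite closure of the dependencies. Their language has no disjunction, no joins in rule bodies, and no ID of width two anywhere in the schema. They ask for an extension with disjunction that would bring the rich arity-two languages to higher arity. Such a combination is known for UQA [2], but its proof uses infinite unravellings.

*This paper gives such an extension for FQA, and shows that the unconditional one is undecidable.* We call a set of frontier-guarded disjunctive rules, FDs and number restrictions *tame* if two conditions hold:

- Rule heads use a relation with FDs or number restrictions only to say that one element occurs at one position.
- An FD that mentions a position at which we count has a key as its determiner.

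**Theorem 1.1.** *FQA for tame constraints and unions of conjunctive queries is 2EXPTIME-complete in combined complexity and coNP-complete in data complexity. The bounds still hold if we add a $\mathsf{GC}^2$ sentence whose binary relations are otherwise used only in the instance, the query, rule bodies and unary inclusions.*

For IDs and FDs we obtain more, namely a strengthening of the main theorem of [1].

**Theorem 1.2.** *Let $\Sigma$ be a set of FDs and of IDs of arbitrary width such that, for each relation $R$, one of the following holds:*

*(a) every ID with head relation $R$ is unary;*

*(b) every position of $R$ that receives an exported variable of some ID belongs to the determiner of every FD on $R$.*

*Then $\Sigma$ is finitely controllable up to finite closure. FQA for such sets is PSPACE-complete, NP-complete for IDs of bounded width, and in $\mathrm{AC}^0$ in data complexity.*

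The theorem of [1] is the case where (a) holds for all relations. Rosati's theorems on IDs alone and on single keys with foreign keys [24] concern the case where (b) holds for all relations.

One would like to remove the tameness conditions altogether. This is impossible, even without disjunction.

**Theorem 1.3.** *FQA is undecidable for a fixed instance and a fixed set of UIDs, unary FDs, and rules of the form $D(x)\to\exists\mathbf y\; R(\dots,x,\dots)\wedge C(y_j)$.*

We reuse several ideas:

- counting types by linear inequalities [9, 18, 22];
- recording tree-shaped subqueries in fresh predicates [3, 23];
- removing short cycles with groups of large girth [1, 21];
- the instances of partial functions behind the Dense Interpretations Theorem of [1].

Cardinality constraints with FDs, but without queries, were studied by Hartmann [15]. Toman and Weddell [26] proved finite reasoning undecidable in a description logic with path-functional dependencies, which is the closest precedent for Theorem 1.3.

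The new ingredients are *shapes* and *blocks*. Shapes turn FDs of any arity into an exact linear condition on column sizes. Blocks allow guarded models and models of FDs to be assembled together. Our proof of Theorem 1.1 does not depend on the main theorem of [1], while our proof of Theorem 1.2 uses it as a black box.

**Paper structure.** Section 3 defines tameness and a normal form. Section 4 deals with the query and Section 5 with the FDs. Section 6 combines the two to characterize finite countermodels, and Section 7 derives Theorem 1.1. Sections 8 and 9 prove Theorems 1.2 and 1.3. The appendix contains all proofs that are not given in the text.

## 2 Background

**Instances.** A relation $R$ has *positions* $R^1,\dots,R^{|R|}$, which we identify with their indices when $R$ is clear. An *instance* is a relational structure, viewed as a set of facts. The *column* $\pi_{R^p}(I)$ is the set of elements that occur at $R^p$ in $I$. The *type* of an element is the set of unary relations that hold of it. An *incidence* of $a$ is a pair $(F,p)$ such that $a$ occurs at position $p$ of the fact $F$.

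**Queries.** A CQ is an existentially quantified conjunction of relational atoms, and a UCQ is a disjunction of CQs. Input queries are Boolean and constant-free; as in [1], constants can be simulated by unary relations.

**Constraints.** Constraints contain no constants. A *rule* has the form
$$\forall\mathbf x\;\varphi(\mathbf x)\to H_1\vee\dots\vee H_m,\qquad m\ge0,$$
where $\varphi$ is a non-empty conjunction of atoms and the $H_i$ are CQs with free variables in $\mathbf x$. The rule is *frontier-guarded* if one atom of $\varphi$ contains all free variables of the head. A *participation* $R^p(x)$ is the one-atom CQ stating $x\in\pi_{R^p}$.

An *ID* is a rule with one body atom and one head atom, no variable repeated within an atom, and at least one variable exported from body to head. Its *width* is the number of exported variables. A UID has width one and is written $R^p\subseteq S^q$.

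An *FD* $R^L\to R^r$ has a non-empty *determiner* $L$ with $r\notin L$, and is *unary* if $|L|=1$. A set of positions is *closed* under a set of FDs if it contains $r$ whenever it contains the determiner of an FD $R^L\to R^r$. A *key* is a set whose only closed superset is the set of all positions.

A *number restriction* $\nu$ consists of:

- a unary relation $A$, its *trigger*;
- a bound "at least $n$" or "at most $n$", with $n$ in binary;
- a finite set of pairs $(R^p,\theta)$, where $|R|\ge2$ and $\theta(x_1,\dots,x_{|R|})$ is a Boolean combination of unary atoms.

It *selects* an incidence $(R(\mathbf a),p)$ if $\theta(\mathbf a)$ holds for one of its pairs $(R^p,\theta)$. It holds if the number of selected incidences of each element of $A$ respects the bound.

**QA problems.** A *countermodel* is a superinstance of $I_0$ that satisfies $\Sigma$ and violates $Q$. We write $(I_0,\Sigma)\models_{\rm unr}Q$ if there is none, and $(I_0,\Sigma)\models_{\rm fin}Q$ if there is no finite one. Data complexity fixes $\Sigma$ and $Q$.

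**Finite closure.** The *finite closure* of a set $\Sigma$ of IDs and FDs consists of the IDs and FDs that hold in all its finite models. When $\Sigma$ consists of UIDs and FDs, we keep only UIDs and FDs in the closure. We say that $\Sigma$ is *finitely controllable up to finite closure* if FQA under $\Sigma$ coincides with UQA under its finite closure.

A superinstance of $I_0$ is *$k$-sound* for $\Sigma$ if every CQ with at most $k$ atoms that it satisfies is entailed by $(I_0,\Sigma)$ in the unrestricted sense. Section 8 uses three known results.

- **(K1)** [24] For IDs $\Sigma$, every finite instance has, for every $k$, a finite $k$-sound superinstance that satisfies $\Sigma$.
- **(K2)** [12] The finite closure of UIDs and FDs is generated by transitivity of UIDs, implication of FDs, and the *cycle rule*. That rule reverses all dependencies in a cycle along which UIDs and unary FDs alternate. The UIDs and unary FDs of the closure are computable in PTIME, and these unary FDs, with the original FDs, imply all FDs of the closure.
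- **(K3)** [1, Universal Models Theorem] If $\Sigma$ is a set of UIDs and FDs closed under finite implication, every finite instance that satisfies its FDs has, for every $k$, a finite $k$-sound superinstance that satisfies $\Sigma$.

## 3 Tame Constraints and Overall Approach

**Definition 3.1.** Let $\Sigma$ be a set of rules, FDs and number restrictions. A position is **counted** if it appears in a pair of some number restriction. A relation is **restricted** if it has a counted position or carries an FD, and **free** otherwise. In particular, unary relations are free. We call $\Sigma$ **tame** if:

- **(T1)** every rule is frontier-guarded, and each disjunct of its head is a participation or mentions only free relations;
- **(T2)** every FD that mentions a counted position has a key as its determiner.

Without number restrictions, (T2) is vacuous, so the FDs are arbitrary. On relations in Boyce–Codd normal form, including all binary relations, we may count at every position.

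**Example 3.2.** Let $\mathit{Course}(c,t,d,r)$ record a course, its teacher, the teacher's department and a room, with FDs $c\to t$, $c\to r$ and $t\to d$. The constraints remain tame if we add the bound "a room hosts at most five courses" and the rules
$$\mathit{Staff}(x)\to \mathit{Course}^2(x)\vee \mathit{OnLeave}(x),\qquad \mathit{Course}(c,t,d,r)\to\exists y\;\mathit{Pays}(d,t,y).$$

We first simplify the constraints. For each position $R^p$ of a restricted relation, let $U_{R^p}$ be a fresh unary relation.

**Definition 3.3.** A pair $(\Sigma,Q)$ is in **normal form** if all CQs of $Q$ are connected and $\Sigma$ consists of:

- a set $\Delta$ of rules with one body atom and with heads over free relations, including the rules $R(\mathbf x)\to U_{R^p}(x_p)$;
- the rule $U_{R^p}(x)\to R^p(x)$, for each uncounted position of a restricted relation;
- a set $\Phi$ of FDs satisfying (T2);
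- number restrictions. For each counted $R^p$, these include that an element of $U_{R^p}$ has at least one incidence at $R^p$, and at most one if $\{p\}$ is a key.

**Lemma 3.4 (Normal form).** *From a tame $\Sigma$ and a UCQ $Q$ we can compute at most exponentially many pairs in normal form, each of polynomial size, such that, for all $I_0$ over the original schema, $(\Sigma,Q)$ has a finite countermodel iff one of the pairs does. Countermodels for the pairs are countermodels for $(\Sigma,Q)$.*

Until the end of Section 7, we fix $(\Sigma,Q)$ in normal form, and $k\ge2$ bounding the number of atoms in each CQ of $Q$.

We will build countermodels from *blocks*. Each block satisfies $\Delta$ and the FDs on its own. A linear system says how many blocks of each kind are needed to give every element the right incidences. We then glue the blocks along single elements without creating short cycles.

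## 4 Queries and Blocks

We replace $Q$ by rules that can be checked one block at a time. A **pattern** $(J,x)$ is a set $J$ of at most $k$ atoms over the schema, with a distinguished variable $x$ occurring in $J$, taken up to renaming. For each pattern we add a free unary relation $P_{J,x}$. From now on, types include these relations.

**Definition 4.1.** The set $\Gamma$ consists of the following rules.

- The rule
$$J_0\wedge P_{J_1,y_1}(y_1)\wedge\dots\wedge P_{J_m,y_m}(y_m)\to P_{J,x}(x),$$
whenever $J=J_0\sqcup\dots\sqcup J_m$ and, for each $i\ge1$, $(J_i,y_i)$ is a pattern in which no variable other than $y_i$ equals $x$ or occurs in $J\setminus J_i$. We allow $J_0=\emptyset$ and $m=0$.
- The rule $P_{J,x}(x)\to\bot$, whenever $J$, read as an instance, satisfies $Q$.

There are exponentially many patterns and rules, and each body has at most $k$ atoms. Every instance that violates $Q$ expands to a model of $\Gamma$: interpret $P_{J,x}$ as the set of images of $x$ under matches of $J$. The converse holds for unions of blocks that have no short cycles.

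**Lemma 4.2 (Gluing).** *Let $N$ be a union of instances, called blocks, that each satisfy $\Gamma$. Assume that each element has the same type in all blocks that contain it, and that the incidence graph between blocks and elements has no cycle of length at most $2k$. Then $N$ violates $Q$.*

All heads of $\Delta\cup\Gamma$ are over free relations. This allows us to duplicate elements and to discard restricted facts.

**Lemma 4.3 (Pullback).** *Let $B\models\Delta\cup\Gamma$ and let $h:D\to\operatorname{dom}(B)$ be surjective. Let $B'$ be an instance on $D$ that consists of all preimages of the free facts of $B$ and of some preimages of its restricted facts. Then $h$ preserves types and $B'\models\Delta\cup\Gamma$.*

## 5 FDs and Column Sizes

A unary FD $p\to r$ forces column $p$ to be at least as large as column $r$. These inequalities do not suffice in the presence of higher-arity FDs.

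**Example 5.1.** Consider $R(a,b,c,d)$ with $b\to d$, $c\to d$ and $bc\to a$. If the finite columns $b$, $c$ and $d$ have equal size, then $d\to c$ holds, hence so does $b\to a$. Thus column $a$ is no larger than column $b$, although the FDs do not imply $b\to a$.

We therefore record which columns determine which.

**Definition 5.2.** A **shape** of a restricted relation $R$ is a preorder $\Rightarrow$ on its positions such that:

- for each $p$, the set $\operatorname{cl}(p):=\{r\mid p\Rightarrow r\}$ is closed under $\Phi$;
- if $p$ is counted, then $p\Rightarrow r$ for all $r$.

A vector $(y_p)_p$ **fits** the shape if all $y_p$ are positive and $p\Rightarrow r$ implies $y_p\ge y_r$, with equality exactly when also $r\Rightarrow p$.

The next result sharpens the Dense Interpretations Theorem of [1]: it prescribes the ratios between all column sizes exactly.

**Theorem 5.3 (Exact interpretations).** *Let $y$ be a rational vector that fits a shape of $R$. There is an integer $K\ge1$ such that, for every positive multiple $z$ of $K$, some finite $R$-instance $G$ has the following properties:*

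- *$G$ satisfies $\Phi$;*
- *its columns are pairwise disjoint, and column $p$ has size $zy_p$;*
- *every element of a counted column occurs in exactly one fact.*

We call $G$ a **gadget**.

## 6 Finite Countermodels

### 6.1 Demands and the linear system

A **fact type** $t=(R,\tau_1,\dots,\tau_{|R|},\Rightarrow)$ consists of a restricted relation, a type for each of its positions, and a shape. A **slot** is a pair $(t,p)$, and its type is $\tau_p$. Its **class** is:

- the position $R^p$, if this position is uncounted;
- otherwise, the set of number restrictions that have their trigger in $\tau_p$ and select position $p$ of an $R$-fact with types $\tau_1,\dots,\tau_{|R|}$.

Thus a class is either an uncounted position or a set of number restrictions. It is **exact** if it is a position or contains an "at most" restriction. Let $n_{\max}\ge1$ bound the numbers in the restrictions.

**Definition 6.1.** A **demand** for a type $\tau$ is a function $v$ from classes to $\{0,\dots,n_{\max}\}$ such that:

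- **(D1)** for uncounted $R^p$, we have $v(R^p)=1$ if $U_{R^p}\in\tau$, and $v(R^p)=0$ otherwise;
- **(D2)** for each restriction $\nu$ with trigger in $\tau$, the sum $\sum_{\kappa\ni\nu}v(\kappa)$ respects the bound of $\nu$.

Given types for the elements of $I_0$, a **residual demand** for $a\in\operatorname{dom}(I_0)$ is defined in the same way, with two changes. We require $v(R^p)=0$ when $a\in\pi_{R^p}(I_0)$. In (D2), we add to the sum the number of incidences of $a$ in $I_0$ that $\nu$ selects.

Let $T$ be a set of types, $\mathcal F$ a set of fact types over $T$, and $d$ a family of numbers $d(\tau,\kappa)$. The system $E(T,\mathcal F,d)$ has non-negative variables $x_{\tau,v}$, for $\tau\in T$ and $v$ a demand for $\tau$, and $y_{t,p}$, for the slots of $\mathcal F$. Its constraints are
$$y_{t,p}\ge y_{t,r}\quad\text{whenever }p\Rightarrow r\text{ in }t,\tag{E1}$$
and, for all $\tau\in T$ and all classes $\kappa$,
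$$\sum_{(t,p)\text{ of type }\tau\text{ and class }\kappa}y_{t,p}\;\ge\; d(\tau,\kappa)+\sum_v v(\kappa)\,x_{\tau,v},\tag{E2}$$
with equality in (E2) when $\kappa$ is exact. A solution is **strict** if $\sum_v x_{\tau,v}>0$ for each $\tau\in T$ and $(y_{t,p})_p$ fits the shape of $t$ for each $t\in\mathcal F$.

**Definition 6.2.** Let $J$ be a finite instance with a type assigned to each element. It is **$T$-completable** if it has a finite superinstance that satisfies $\Delta\cup\Gamma$, gives the elements of $J$ exactly their assigned types, and has all its types in $T$. A fact type is $T$-completable if this holds for one fact on distinct elements of the given types.

The pair $(T,\mathcal F)$ is **good** if each $t\in\mathcal F$ is $T$-completable and $E(T,\mathcal F,0)$ has a strict solution.

The empty pair is good. A union of good pairs is good, because we can extend their solutions by zeros and add them. Hence there is a largest good pair $(T^*,\mathcal F^*)$, and it does not depend on $I_0$.

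**Theorem 6.3 (Finite countermodels).** *A finite countermodel exists iff $I_0\models\Phi$ and we can assign to each $a\in\operatorname{dom}(I_0)$ a type and a residual demand $v_a$ such that:*

1. *$I_0$ is $T^*$-completable with these types;*
2. *$E(T^*,\mathcal F^*,d)$ has a solution, where $d(\tau,\kappa):=\sum_{a\text{ of type }\tau}v_a(\kappa)$.*

Necessity is proved in Appendix D. The idea is that an element which occurs $m$ times at an uncounted position gives weight $1/m$ to each of these incidences. We now prove sufficiency.

### 6.2 Building the countermodel

Add a strict solution of $E(T^*,\mathcal F^*,0)$ to a solution of $E(T^*,\mathcal F^*,d)$. This gives a strict solution $(x,y)$ of the latter system, which we may take to be rational. Choose an integer $z\ge1$ such that $zx$ is integral and Theorem 5.3 gives, for each $t\in\mathcal F^*$, a gadget $G_t$ with column sizes $zy_{t,p}$.

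**Step 1: blocks.** Take a completion of $I_0$ and delete its restricted facts outside $I_0$. Make $z$ disjoint copies of the result, called the *instance blocks*.

For each $t\in\mathcal F^*$, take a completion of a fact $R(\mathbf b)$ of type $t$. Replace each $b_p$ by column $p$ of $G_t$, take all preimages of the free facts, and take $G_t$ as the restricted facts. This is the *gadget block* of $t$.

By the Pullback Lemma, every block satisfies $\Delta\cup\Gamma$ and has its types in $T^*$. Every block also satisfies $\Phi$. We call the elements of column $p$ of $G_t$ *ports*. They have the type and class of the slot $(t,p)$.

**Step 2: hosts.** Create one *host* for each element $a$ of each of the $z$ copies of $I_0$, with the type of $a$ and demand $v_a$. Create $zx_{\tau,v}$ further hosts with type $\tau$ and demand $v$. By strictness, every type of $T^*$ has a host. Assign each element of each block to a host of the same type, as follows.

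- Elements of the copies of $I_0$ go to their own hosts.
- Ports are distributed so that a host with demand $v$ receives at least $v(\kappa)$ ports of class $\kappa$, and exactly $v(\kappa)$ if $\kappa$ is exact. This is possible by (E2).
- The remaining elements occur in no restricted fact, and go to any host of their type.

This defines a bipartite multigraph between blocks and hosts, with one edge per block element.

**Step 3: gluing.** Let $H$ be a finite group generated by the edges in which no non-empty reduced word of length at most $2k$ is the identity [19, 21]. For each edge $e$ from a block $B$ to a host $c$, and each $g\in H$, join $(B,g)$ to $(c,ge)$.

In the resulting graph, each node has exactly one edge above each edge at its projection. There is no cycle of length at most $2k$, since it would spell a reduced word equal to the identity. Place a copy of $B$ at each node $(B,g)$, using the adjacent nodes as its elements. Let $N$ be the union of these copies, which we again call blocks.

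As $k\ge2$, the copies are injective and two of them share at most one element. In particular:

$(\ast)$ *A gadget fact has pairwise distinct elements, and shares at most one element with any fact of another block. Distinct copies of $I_0$ in $N$ are disjoint.*

**Verification.** The instance $N$ is finite and contains $I_0$ up to renaming. It violates $Q$ by the Gluing Lemma. It satisfies $\Delta$, because each body is a single atom and therefore matches inside one block.

For uncounted $R^p$, condition (D1) and its residual version give each element of $U_{R^p}$ an occurrence at $R^p$. They also ensure that no element occurs at $R^p$ in two different blocks.

By $(\ast)$, no restricted fact belongs to two blocks. So the counted incidences of an element are those from its copy of $I_0$, if any, and one for each of its ports in a counted column. Every class that contains an "at most" restriction is exact. Hence (D2) shows that all number restrictions hold.

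Finally, suppose that two facts violate an FD with determiner $L$. They lie in different blocks, so they agree at no uncounted position, and all positions of $L$ are counted. By $(\ast)$ we have $|L|=1$. By (T2), $L$ is then a key, and the two facts violate the "at most one" restriction of the normal form, a contradiction. So $N$ is a finite countermodel. ∎

## 7 Complexity

The numbers of types, fact types and demands are doubly exponential in the size of $(\Sigma,Q)$. So the linear systems have doubly exponential size, and can be solved in doubly exponential time. Completability is a question about guarded logic alone.

**Lemma 7.1 (Completability).** *Given $T$ and a typed instance $J$, we can decide whether $J$ is $T$-completable in time doubly exponential in the size of $(\Sigma,Q,J)$. For fixed $\Sigma$, $Q$ and $T$, the problem is in NP.*

To compute $(T^*,\mathcal F^*)$, start with all types and fact types, and repeat two steps until nothing changes.

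1. Delete the fact types that use a deleted type or are not completable over the current $T$.
2. Strictness requires certain linear forms to be positive: $\sum_vx_{\tau,v}$, $y_{t,p}$, and $y_{t,p}-y_{t,r}$ when $p\Rightarrow r\not\Rightarrow p$. If one of them vanishes on all solutions of the current $E(T,\mathcal F,0)$, delete the corresponding $\tau$ or $t$.

No member of a good pair is ever deleted. On termination, each form is positive on some solution, and the sum of these solutions is strict. So the result is $(T^*,\mathcal F^*)$, after at most doubly exponentially many rounds.

There are doubly exponentially many assignments to try in Theorem 6.3, so FQA is in 2EXPTIME. For fixed $\Sigma$ and $Q$, we guess the assignment, check condition 1 in NP, and check condition 2 in PTIME. So the data complexity is in coNP.

The lower bounds already hold without restricted relations. Guarded existential rules give 2EXPTIME-hardness [7], as they are finitely controllable [3]. A rule $V(x)\to C_1(x)\vee C_2(x)\vee C_3(x)$, with a query asking for a monochromatic edge, gives coNP-hardness. The next statement completes the proof of Theorem 1.1.

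**Proposition 7.2 (Arity-two constraints).** *The same upper bounds hold for $\Sigma\wedge\psi$, where $\Sigma$ is tame and $\psi$ is a $\mathsf{GC}^2$ sentence whose binary relations are free for $\Sigma$ and occur in its rule heads only in participations.*

## 8 Finite Closure for IDs of Arbitrary Width

Let $\Sigma$ be as in Theorem 1.2, and let $\Phi_0$ be its FDs on the relations that satisfy (b). In this section, a relation is *restricted* if it carries an FD outside $\Phi_0$, and *free* otherwise. All IDs into restricted relations are unary.

Each exported variable of an ID gives a UID, which we call a *unary projection*. Let $\Sigma_{\rm U}$ be the finite closure of the unary projections together with the FDs outside $\Phi_0$, and let $\Sigma^*:=\Sigma\cup\Sigma_{\rm U}$. By (K2), $\Sigma_{\rm U}$ has no FD on a free relation. All of $\Sigma^*$ holds in the finite models of $\Sigma$.

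**Theorem 8.1.** *We have $(I_0,\Sigma)\models_{\rm fin}Q$ iff $I_0$ violates an FD of $\Sigma^*$, or $I_0$ and the IDs of $\Sigma^*$ entail $Q$ in the unrestricted sense.*

This implies Theorem 1.2. Indeed, the right-hand condition implies entailment under the finite closure of $\Sigma$, which in turn implies $(I_0,\Sigma)\models_{\rm fin}Q$. By (K2), the complexity is that of UQA for IDs [8, 10, 17].

Only the forward implication needs proof. Assume that $I_0$ satisfies the FDs of $\Sigma^*$, and that some $M\supseteq I_0$ satisfies the IDs of $\Sigma^*$ and violates $Q$. Let $k$ bound the size of the CQs of $Q$. We will pack each block into a single wide fact, so that (K3) applies.

### 8.1 Blocks as facts

Let $\Delta$ be the IDs of $\Sigma^*$, with each UID $S^q\subseteq R^p$ into a restricted relation replaced by $S^q\subseteq U_{R^p}$, where $U_{R^p}$ is fresh, free and unary. Interpreting $U_{R^p}$ as $\pi_{R^p}(M)$, we have $M\models\Delta$.

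Let $J$ be either $I_0$ or a single fact $R(\mathbf b)$ on distinct elements, with $R$ restricted. Mark each element of $J$ by its own unary relation, apply (K1), and remove the marks. As any homomorphism from $J$ to a model of $\Delta$ extends to the chase of $J$, we get a finite model $B_J\supseteq J$ of $\Delta$ with the following property.

**(S)** *If $X$ is a set of at most $2k$ facts of $B_J$, then every homomorphism from $J$ to a model of $\Delta$ extends to $J\cup X$.*

Delete from $B_J$ the restricted facts outside $J$. This preserves $\Delta$ and (S). Write $B_0$ and $B_R$ for the resulting blocks.

For each restricted $R$, create a relation $\hat R$ with one position for each element of $B_R$. The positions of $b_1,\dots,b_{|R|}$ are *old*, and we identify them with those of $R$. The set $\hat\Sigma$ consists of:

- the FDs of $\Sigma_{\rm U}$, on the old positions;
- the UIDs $U_{R^p}\subseteq\hat R^p$;
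- the non-trivial UIDs $\hat R^{\,b}\subseteq\hat S^p$ such that $U_{S^p}(b)\in B_R$.

The instance $\hat I_0$ consists of the free facts of $B_0$ and of the restricted facts of $I_0$, the latter padded with fresh values to become $\hat R$-facts. It satisfies the FDs of $\hat\Sigma$. To *decode* an instance, keep its free facts and replace each fact $\hat R(\mathbf c)$ by the image of $B_R$ under $b\mapsto c_b$.

**Lemma 8.2 (Closure).** *Every UID or FD that $\hat\Sigma$ implies on finite instances is implied by $\hat\Sigma$ on all instances.*

Let $\hat C$ be the chase of $\hat I_0$ by the UIDs of $\hat\Sigma$. It adds facts one at a time, only when an element is missing from a position, and uses fresh values at the other positions. A new fact agrees with no earlier fact at any position, so $\hat C\models\hat\Sigma$.

**Lemma 8.3 (Decoding).** *The decoding of $\hat C$ violates $Q$.*

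### 8.2 The finite countermodel

By Lemma 8.2 and (K3), there is a finite $k$-sound model $\hat N\supseteq\hat I_0$ of $\hat\Sigma$. Delete its free facts outside $\hat I_0$, which preserves these properties, and let $N$ be its decoding.

Then $N\supseteq I_0$. It satisfies the FDs outside $\Phi_0$, because its $R$-facts are the projections of the $\hat R$-facts. It satisfies $\Delta$, because it is a union of homomorphic images of models of $\Delta$ and ID bodies have no repeated variables. The UIDs of $\hat\Sigma$ ensure $U_{R^p}\subseteq\pi_{R^p}(N)$, so $N$ satisfies all IDs of $\Sigma$.

A match of $Q$ in $N$ would come from at most $k$ facts of $\hat N$. By $k$-soundness, these facts map homomorphically to $\hat C$. This would give a match in the decoding of $\hat C$, contradicting Lemma 8.3.

It remains to enforce $\Phi_0$. For each $R$ that carries an FD of $\Phi_0$, let $K_R$ be the set of its positions that receive exported variables in $\Sigma$. Group the $R$-facts of $N$ by their projection to $K_R$. In each group, keep the facts of $I_0$ if there are any, and otherwise keep one fact. The IDs of $\Sigma$ still hold, since the projection to $K_R$ is unchanged. Two remaining facts that agree on a determiner agree on $K_R$, so both belong to $I_0$. We have obtained a finite countermodel, which proves Theorem 8.1. ∎

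## 9 Undecidability without Tameness

Slobodskoi [25] constructed a finitely presented group $\mathcal G$ for which it is undecidable whether a given word is trivial in every finite quotient; see [6, Theorem 2.1]. Fix a finite connected simplicial complex $\mathcal K$ of dimension at most two with $\pi_1(\mathcal K,v_0)\cong\mathcal G$. Words translate effectively into closed edge paths at $v_0$.

Below, $v$ ranges over the vertices of $\mathcal K$ and $s$ over its edges and triangles. We use a relation $R$ with a position $0$ and one position for each $s$, unary relations $C_v$ and $D_s$, and binary relations $J_{v,s}$ for $v\in s$. The instance is $I_0:=\{C_{v_0}(a)\}$. The constraints are:

1. $R^0\to R^s$ for all $s$, and $R^e\to R^s$ whenever $e$ is an edge of the triangle $s$;
2. $C_v\subseteq J_{v,s}^1$, $\;J_{v,s}^2\subseteq D_s$ and $J_{v,s}^2\to J_{v,s}^1$, for $v\in s$;
3. $D_s(x_s)\to\exists (x_p)_{p\ne s}\;R(\mathbf x)\wedge C_v(x_0)$, for $v\in s$.

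Finiteness forces the $R$-facts to describe a covering space of $\mathcal K$, and a CQ can test whether a path lifts to a loop. For a closed edge path $\gamma=v_0,\dots,v_m$ with edges $e_i=\{v_{i-1},v_i\}$, let $q_\gamma$ have the atoms $R(\mathbf x^i)$ and $C_{v_i}(x^i_0)$ for $0\le i\le m$. In it, identify $x^{i-1}_{e_i}$ with $x^i_{e_i}$ for each $i\ge1$, and $x^m_0$ with $x^0_0$.

**Lemma 9.1 (Coverings).** *The query $q_\gamma$ is finitely entailed iff $\gamma$ is trivial in every finite quotient of $\mathcal G$.*

This proves Theorem 1.3. If we read the constraints (3) as rules, then (T2) holds, and (T1) fails only because of the atom $C_v(x_0)$. If we read them as "at least one" restrictions, then (T1) holds, and (T2) fails only for the FDs $R^e\to R^s$. So neither condition can be dropped.

## 10 Conclusion

We have shown that guarded rules, disjunction, FDs and counting can be combined in arbitrary arity with decidable FQA, at the same worst-case cost as for disjunctive guarded rules alone. We have also extended finite controllability up to finite closure to IDs of arbitrary width.

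Theorem 1.3 rules out the removal of tameness, but it does not classify the individual sets of FDs that remain compatible with counting at all positions. We leave this open. Our constraints also exclude constants and transitivity, and we have established the reduction to UQA only for IDs and FDs.

## A Proofs for Section 3: Tame Constraints and Overall Approach

### Proof of the Normal Form Lemma (Lemma 3.4)

Add the constraints of Definition 3.3 that involve the relations $U_{R^p}$. They force $U_{R^p}=\pi_{R^p}$, and every model of $\Sigma$ satisfies them under this interpretation. In the original rules, replace each participation $R^p(x)$ in a restricted relation by $U_{R^p}(x)$. Their heads are now over free relations.

Consider such a rule $\varphi\to H$. Let $\alpha$ be a body atom that contains the free variables of $H$, and let $\mathbf u$ list the variables of $\alpha$. Take a fresh free relation $W$, replace the rule by $\alpha\to W(\mathbf u)\vee H$, and add the existential closure of $\varphi\wedge W(\mathbf u)$ to $Q$.

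In a countermodel for the new pair, $W(\mathbf u)$ is false on every match of $\varphi$, so the old rule holds. Conversely, an old countermodel expands to a new one: let $W$ hold of the matches of $\alpha$ that do not extend to matches of $\varphi$.

Finally, an instance violates a CQ iff it violates one of its connected components. Produce one pair for each way of choosing a component in every CQ. ∎

## B Proofs for Section 4: Queries and Blocks

### Proof of the Gluing Lemma (Lemma 4.2)

Suppose that $J\subseteq N$ is the image of a match of a CQ of $Q$. It is connected and has at most $k$ facts. Assign each fact of $J$ to a block that contains it. Join a block to an element when the element occurs in a fact assigned to that block. The resulting graph is a connected subgraph of the incidence graph with at most $k$ blocks, so it is a tree. Root it at an element $x$.

For a node $u$, let $J_u$ be the set of facts assigned to blocks in the subtree of $u$. Reading elements as variables, we prove two claims by simultaneous induction from the leaves:

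- if $B$ is a block with parent $a$, then $P_{J_B,a}(a)$ holds;
- if $a$ is an element with $J_a\ne\emptyset$, then $P_{J_a,a}(a)$ holds.

For the first claim, partition $J_B$ into the facts assigned to $B$ and the non-empty sets $J_b$, for $b$ a child of $B$. Each $J_b$ meets the rest of $J_B$ only in $b$, and does not contain $a$. So this partition gives a rule of $\Gamma$. Its body holds in $B$, by induction and because the blocks agree on types.

For the second claim, partition $J_a$ into the sets $J_B$, for $B$ a child of $a$. They meet only in $a$. Apply the corresponding rule, with $J_0=\emptyset$, in any block that contains $a$.

At the root we get $P_{J,x}(x)$. As $J\models Q$, this contradicts $\Gamma$. ∎

### Proof of the Pullback Lemma (Lemma 4.3)

The map $h$ is a homomorphism, and it preserves types because unary relations are free. A match of a rule body in $B'$ maps to a match in $B$, so some head disjunct holds in $B$. Choose arbitrary preimages of its existential witnesses. All its atoms are free, so they hold of these preimages in $B'$. ∎

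## C Proofs for Section 5: FDs and Column Sizes

### Proof of the Exact Interpretations Theorem (Theorem 5.3)

Call a set $V$ of positions *upward closed* if $p\Rightarrow r$ and $r\in V$ imply $p\in V$. Fix such a set, let $C$ be its complement, and let $m\ge1$.

We define an instance $G(V,m)$ with one fact for each function $f:C\to\{1,\dots,m\}$. Position $r$ of this fact holds the restriction of $f$ to
$$C_r:=\{c\in C\mid c\not\Rightarrow r\},$$
tagged with $r$. The columns are thus disjoint, and column $r$ has size $m^{|C_r|}$.

If $f$ and $f'$ differ exactly on a non-empty set $S$, their facts agree exactly on $\bigcap_{c\in S}\operatorname{cl}(c)$. This set is closed under $\Phi$, so $G(V,m)\models\Phi$.

If $p\Rightarrow r$, then $C_r\subseteq C_p$, so the value at $p$ determines the value at $r$. In particular, the value at a counted position determines the whole fact. Equivalent positions also have columns of equal size.

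For $r\in V$ we have $C_r=C$, and for $r\in C$ we have $r\notin C_r$. Hence the vector of column sizes, divided by $m^{|C|}$, tends to the indicator vector $\mathbf 1_V$ as $m\to\infty$.

Let $\mathcal W$ be the space of real vectors that are constant on the equivalence classes of $\Rightarrow$. Let $\mathcal C\subseteq\mathcal W$ be the convex cone generated by the size vectors of all the $G(V,m)$. Its closure contains every $\mathbf 1_V$. So it contains every non-negative vector $y'$ with $y'_p\ge y'_r$ whenever $p\Rightarrow r$, because the upper level sets of $y'$ are upward closed.

A vector $y$ that fits the shape is therefore an interior point, in $\mathcal W$, of the closure of $\mathcal C$. A convex set has the same interior as its closure, so $y\in\mathcal C$. Thus $y$ is a non-negative combination of finitely many size vectors. All these vectors are rational, so the coefficients can be chosen rational.

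Let $K$ be a common denominator of the coefficients. For a multiple $z$ of $K$, take the corresponding disjoint union of copies of the $G(V,m)$. It satisfies $\Phi$ because determiners are non-empty, and it has the other required properties. ∎

## D Proofs for Section 6: Finite Countermodels

### Proof of necessity in Theorem 6.3

Let $M$ be a finite countermodel, expanded to satisfy $\Gamma$. Clearly $I_0\models\Phi$.

**Fact types.** For a restricted fact $F=R(\mathbf a)$ of $M$, define $[F]_p$ as follows. If $p$ is counted, it is $\{F\}$. Otherwise, it is the set of $R$-facts of $M$ that have $a_p$ at position $p$. Put $p\Rightarrow r$ when $[F]_p\subseteq[F]_r$.

We claim that this preorder is a shape. If $[F]_p=\{F\}$, which includes the case of counted $p$, then $\operatorname{cl}(p)$ contains all positions. Otherwise $\operatorname{cl}(p)$ contains no counted position. Consider then an FD $R^L\to R^r$ with $L\subseteq\operatorname{cl}(p)$. The facts of $[F]_p$ agree on $L$, hence on $r$. There are at least two of them, so $L$ is not a key, and $r$ is uncounted by (T2). Thus $[F]_p\subseteq[F]_r$, which proves the claim.

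This gives each restricted fact a fact type, and each of its incidences a class. Let $T$ and $\mathcal F$ be the sets of types and fact types that occur in $M$. Each $t\in\mathcal F$ is $T$-completable: apply the Pullback Lemma to $M$, duplicating the repeated elements of a fact of type $t$.

**The pair $(T,\mathcal F)$ is good.** Give the incidence $(F,p)$ the weight $1/|[F]_p|$. The weights of $F$ fit its shape. For an element $a$, let $w_a(\kappa)$ be the total weight of its incidences of class $\kappa$.

- If $\kappa$ is an uncounted position $R^p$, then $w_a(\kappa)$ is $1$ when $U_{R^p}(a)$ holds and $0$ otherwise.
- If $\kappa$ is a set of restrictions, then $w_a(\kappa)$ is the number of incidences of class $\kappa$. This is at most $n_{\max}$ when $\kappa$ is exact.

Set $v_a:=\min(w_a,n_{\max})$. This agrees with $w_a$ on exact classes, so (D1) and the "at most" bounds hold. An "at least" bound also holds: either no term of its sum was truncated, or some term equals $n_{\max}$. So $v_a$ is a demand.

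Let $x_{\tau,v}$ count the elements with type $\tau$ and demand $v$. Let $y_{t,p}$ be the total weight at position $p$ of the facts of type $t$. The left side of (E2) is then $\sum_{a\text{ of type }\tau}w_a(\kappa)$, so we have a strict solution of $E(T,\mathcal F,0)$. Hence $T\subseteq T^*$ and $\mathcal F\subseteq\mathcal F^*$.

**The instance.** Give the elements of $I_0$ their types in $M$. Then $M$ witnesses condition 1.

For condition 2, change the weight of $(F,p)$ to $0$ whenever $[F]_p$ contains a fact of $I_0$. The weights of each fact still satisfy (E1), because $p\Rightarrow r$ means $[F]_p\subseteq[F]_r$. At counted positions, exactly the incidences in $I_0$ lose their weight. At an uncounted position $R^p$, exactly the incidences of elements of $\pi_{R^p}(I_0)$ lose theirs.

Define $w_a$, $v_a$ and $y$ from the new weights. By the argument above, $v_a$ is a residual demand for $a\in\operatorname{dom}(I_0)$, and it is a demand for all other elements. Let $x$ count only these other elements. Extended by zeros, $(x,y)$ solves $E(T^*,\mathcal F^*,d)$. ∎

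## E Proofs for Section 7: Complexity

### Proof of the Completability Lemma (Lemma 7.1)

We use the following facts about a signature with $r$ relations of arity at most $w$.

- For a guarded sentence $\varphi$ and a UCQ $Q'$, finite and unrestricted entailment coincide. Both are equivalent to $\varphi\models\chi$, where $\chi$ is the *treeification* of $Q'$. This is a guarded sentence that depends only on $Q'$ and the signature. If each CQ has at most $h$ atoms, $\chi$ is computable in time polynomial in $|Q'|\,r^h(hw)^{hw}$ [3].
- A guarded sentence can be put in Scott normal form with linearly many new relations and no increase in width. Its satisfiability is then decided by eliminating atomic types of guarded tuples, in time polynomial in the size of the sentence and the number $2^{O(rw^w)}$ of such types, with $r$ now including the new relations [14].
- UQA for fixed disjunctive frontier-guarded rules and a fixed UCQ is in coNP [4, 5].

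Let $\varphi$ be the guarded sentence that asserts:

- the rules of $\Delta$, with a fresh guard atom added to each head disjunct;
- that a fresh relation $\bar P$ is the complement of $P$, for each unary $P$;
- that there is a copy of $J$ on distinct elements with the assigned types, using one fresh guard atom for all these elements.

Let $Q'$ express that some rule of $\Gamma$ is violated, using the relations $\bar P$. Let $\varphi_T$ say that every element has its type in $T$. Then $J$ is $T$-completable iff $\varphi\wedge\varphi_T\wedge\neg Q'$ has a finite model, that is, iff $\varphi\wedge\varphi_T\wedge\neg\chi$ is satisfiable.

Here $r$ and $|Q'|$ are exponential, while $h$ and $w$ are polynomial. So $\varphi\wedge\neg\chi$ has exponential size and polynomial width, and its normal form has doubly exponentially many atomic types. The conjunct $\varphi_T$ may be doubly exponentially long, but it needs no new relation. It only removes some atomic types before the elimination starts. This gives the time bound.

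For fixed $\Sigma$, $Q$ and $T$, put $J$ in the data, with its types written as $P$- and $\bar P$-facts. The complement axioms and $\varphi_T$ can be written as fixed disjunctive frontier-guarded rules. Completability is then the non-entailment of $Q'$, which is in NP. ∎

### Proof of Proposition 7.2

Replace the participations in the binary relations of $\psi$ by unary relations defined in $\psi$. We then apply the usual normalization of $\mathsf{GC}^2$ (cf. [22]).

Try all truth values for the closed subformulas. Witness each existential assertion by a fresh element of $I_0$ with a fresh unary fact. This is harmless, because a disjoint union of copies of a countermodel is a countermodel. Name the subformulas with one free variable by fresh unary relations, and treat the case $y=x$ of each quantifier separately. This leaves clauses $\forall x\,\alpha(x)$ and sentences
$$A(x)\to\exists^{\ge n}y\;(y\ne x\wedge\beta(x,y))\qquad\text{or}\qquad A(x)\to\exists^{\le n}y\;(y\ne x\wedge\beta(x,y)),$$
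where $\beta$ is quantifier-free and implies that some binary atom joins $x$ and $y$.

We represent each unordered pair of distinct elements joined by a relation of $\psi$ by one fact $Z(x,y,z)$, where $z$ is a fresh label. For each binary $S$ of $\psi$, add unary relations $L_S$, $L'_S$ and $O_S$, with the rules
$$Z(x,y,z)\wedge L_S(z)\to S(x,y),\qquad Z(x,y,z)\wedge L'_S(z)\to S(y,x),\qquad O_S(x)\to S(x,x).$$
Add rules that put the elements of all original facts, and the first two entries of $Z$-facts, in a unary relation $\mathit{Elt}$.

Read $S(x,x)$ as $O_S(x)$. The clauses $\alpha$ become disjunctive rules guarded by $\mathit{Elt}$. Each counting sentence becomes a number restriction with two pairs, at $Z^1$ and $Z^2$, which express $\beta$ in the two orientations through the label. Encode the binary facts of $I_0$ in the same way. The resulting constraints are tame, and every finite countermodel of the original problem encodes to one of the new problem.

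Conversely, if the new problem has a finite countermodel, take the one built in Section 6.2. Facts of one $Z$-gadget are disjoint, as $Z^1$ and $Z^2$ are counted: two of them cannot share their first or second entry, and sharing a label is irrelevant below. Together with $(\ast)$, this shows that the first two entries of each $Z$-fact are distinct, and that no two $Z$-facts have the same unordered pair of first entries.

Restrict the domain to $\mathit{Elt}$, and shrink each $S$ to the facts generated by the three rules above. This preserves $I_0$, $\Sigma$ and the failure of $Q$, since $S$ occurs in no head of $\Sigma$. Each neighbour of an element now corresponds to exactly one of its incidences at $Z^1$ or $Z^2$. So the counting sentences hold, and hence so does $\psi$. ∎

## F Proofs for Section 8: Finite Closure for IDs of Arbitrary Width

### Proof of the Closure Lemma (Lemma 8.2)

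We claim that a non-trivial UID $\hat R^q\subseteq\hat S^p$ between old positions is in $\hat\Sigma$ iff $R^q\subseteq S^p$ is in $\Sigma_{\rm U}$.

If $R^q\subseteq S^p$ is in $\Sigma_{\rm U}$, then $R^q\subseteq U_{S^p}$ is in $\Delta$, so $U_{S^p}(b_q)\in B_R$. Conversely, if $U_{S^p}(b_q)\in B_R$, then by (S) this fact belongs to the chase of $R(\mathbf b)$ by $\Delta$. In that chase, $b_q$ moves from position to position along unary projections of IDs of $\Sigma^*$. These all belong to $\Sigma_{\rm U}$, which is transitively closed. This proves the claim.

Now close $\hat\Sigma$ under UID transitivity and FD implication. All UIDs of $\hat\Sigma$ lead into old positions, and all its FDs mention only old positions. So the closure has no new unary FD, and no new UID between old positions.

Every position on an alternating cycle belongs to a unary FD, and is therefore old. Such a cycle is thus a copy of a cycle of $\Sigma_{\rm U}$, and its reverses are already present. The cycle rule adds nothing, and (K2) concludes. ∎

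### Proof of the Decoding Lemma (Lemma 8.3)

Arrange the blocks of the decoding in a tree. The root is $B_0$, and the padded facts of $\hat I_0$ are children of the root.

Every other $\hat R$-fact was created to put an element $a$ at a position $\hat R^p$. Its parent is the fact that triggered this step, or the root if the trigger was a free fact. In both cases, the block of the parent contains $U_{R^p}(a)$, which we call the *link* of the child. The child shares only $a$ with earlier blocks.

Suppose that $Q$ has a match. Assign each of its at most $k$ facts to a block that contains it, and consider the subtree spanned by these blocks and the root. Each node has at most $k$ children in this subtree. In each node, mark the assigned facts and the links of these children. This marks at most $2k$ facts per node.

We map the marked facts to $M$ from the root downwards.

- At the root, use (S) to extend the identity on $I_0$.
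- At a padded fact, use (S) to extend the map that sends $R(\mathbf b)$ to the corresponding fact of $I_0$. Its other elements are fresh, so there is no conflict.
- At a child with link $U_{R^p}(a)$, the link is already mapped. So the image of $a$ occurs at position $p$ in some $R$-fact $F$ of $M$. Use (S) to extend $R(\mathbf b)\mapsto F$. This agrees with the earlier choices on $a$, the only shared element.

We obtain a match of $Q$ in $M$, a contradiction. ∎

## G Proofs for Section 9: Undecidability without Tameness

### Proof of the Coverings Lemma (Lemma 9.1)

Consider a finite model of the constraints, and let $X_v$ be the set of its $R$-facts whose entry at position $0$ is in $C_v$. For $v\in s$, constraints (1), (2) and (3) give, in this order,
$$|X_v|\le|C_v|\le|D_s|\le|\pi_{R^s}(X_v)|\le|X_v|,$$
the last inequality being trivial. So equality holds throughout. Projection to position $0$ identifies $X_v$ with $C_v$, and projection to position $s$ is a bijection $\beta_{s,v}:C_v\to D_s$.

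For an edge $e=\{v,v'\}$, define $f_{v,v'}:=\beta_{e,v'}^{-1}\circ\beta_{e,v}$, so that $f_{v',v}=f_{v,v'}^{-1}$. If $e$ lies in a triangle $s$, the FD $R^e\to R^s$ gives $f_{v,v'}=\beta_{s,v'}^{-1}\circ\beta_{s,v}$. Hence the composition around each triangle is the identity.

These bijections therefore define an action of $\pi_1(\mathcal K,v_0)$ on the finite set $C_{v_0}$. By construction, $q_\gamma$ holds iff $\gamma$ has a fixed point in this action. If $\gamma$ is trivial in every finite quotient, it fixes $a\in C_{v_0}$. So $q_\gamma$ is finitely entailed.

Conversely, suppose that $\gamma$ is non-trivial in some finite quotient, and let $\tilde{\mathcal K}$ be the corresponding finite regular cover of $\mathcal K$. Interpret $C_v$ and $D_s$ as the sets of lifts of $v$ and of $s$, and name one lift of $v_0$ by $a$. Let $J_{v,s}$ relate each lift of $v$ to the unique lift of $s$ that contains it.

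For each lift $\tilde v$ of a vertex $v$, create one $R$-fact with $\tilde v$ at position $0$. At position $s$, put the lift of $s$ that contains $\tilde v$ if $v\in s$, and a fresh value otherwise.

Constraints (2) and (3) hold, and position $0$ is a key. Two distinct facts that agree at an edge $e$ come from the two ends of a lift of $e$. For each triangle $s$ containing $e$, this lift lies in a single lift of $s$, so the two facts agree at $s$. Thus (1) holds too.

The action on $C_{v_0}$ is the regular action of the quotient, in which $\gamma$ has no fixed point. So we have a finite countermodel to $q_\gamma$. ∎
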